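\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\usepackage[textwidth=5.5in,textheight=9in,centering]{geometry}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{para}[theorem]{}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\St}{\widetilde{S}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\cl}{cl}
\renewcommand{\labelenumi}{(\alph{enumi})}

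\begin{document}

\title{Algebraic equivalence of Noether--Lefschetz cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a one-parameter family of surfaces with $p_g=1$, the curves that appear
where the Picard number jumps can generate a subgroup of infinite rank in the
Griffiths group of the total space. We prove that this never happens when the
family has two or more moduli: the curves in the smooth fibres then generate a
finitely generated group modulo algebraic equivalence. We give applications to
hyper-K\"ahler fourfolds and to products of K3 surfaces, and prove an analogue
for fibre powers.
\end{abstract}

\tableofcontents
\bigskip

We work over $\CC$. For a smooth projective variety $X$, we write $A(X)$ for
the group of algebraic cycles modulo algebraic equivalence. Its homologically
trivial elements form the Griffiths group, which can have infinite rank
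\citep{clemens}. Noether--Lefschetz loci are a main source of examples: one
sweeps out $X$ by surfaces and takes the extra curves on the members with large
Picard number. This gives subgroups of infinite rank for families of abelian
surfaces over modular and Shimura curves \citep{schoen,besser} and for general
nonrigid Calabi--Yau threefolds \citep{voisin2000}.

In those examples the Noether--Lefschetz loci used are isolated points. When
they have positive dimension there are still infinitely many families of extra
curves, and the problem is to decide whether these remain independent in
$A(X)$. The conjectures of Beilinson and Bloch suggest that they do not. For
example, they imply that the Griffiths group of $1$-cycles is torsion if $X$ is
defined over a number field and $b_3(X)=0$ (see \citealt{beilinson}).
Statements of this kind are known when the Chow group of $0$-cycles is small
(\citealt{blochsrinivas}; see \citealt{tianxu} for recent integral results).
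That hypothesis excludes Calabi--Yau and hyper-K\"ahler varieties.

We solve the problem for fibrations with $h^{2,0}=1$. The \emph{variation} of
such a fibration is the generic rank of its period map
$s\mapsto H^{2,0}(X_s)$.

\begin{maintheorem}\label{t1}
Let $f\colon X\to S$ be a surjective morphism of smooth projective varieties,
and let $S_0\subset S$ be the open set over which it is smooth. Assume that the
fibres over $S_0$ are connected with $h^{2,0}=1$, and that the variation is at
least $2$.
\begin{enumerate}
\item The divisors on the fibres over $S_0$ generate a finitely generated
subgroup of $A(X)$.
\item If the period map is nonconstant on every prime divisor of $S_0$, then
the homologically trivial elements of this subgroup form a finite group.
\end{enumerate}
\end{maintheorem}

Schoen's theorem shows that (a) is false for variation $1$. For fourfolds, the
singular fibres can be included.

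\begin{maintheorem}\label{t2}
Let $f\colon X\to S$ be a flat morphism from a smooth projective fourfold to a
smooth projective surface. Assume that the general fibre is connected with
$p_g=1$, and that the variation is not $1$. Then the curves contracted by $f$
span a finite-dimensional subspace of $A(X)_{\Q}$. This applies to every
Lagrangian fibration $X\to\PP^2$ of a projective hyper-K\"ahler fourfold.
\end{maintheorem}

The next statement involves no fibration. Its hypothesis holds for very general
polarized K3 surfaces.

\begin{maintheorem}\label{t3}
Let $Y_1,\dots,Y_n$ be projective K3 surfaces, none of which is dominated by
the product of an elliptic curve and a curve. On $Y_1\times\dots\times Y_n$,
homological and algebraic equivalence coincide for $\Q$-linear combinations of
curves of geometric genus at most $1$.
\end{maintheorem}

Sections 1, 2, and 3 contain the proofs. Section 4 treats products of divisors
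in fibre powers, which include the analogues of Heegner cycles of higher weight.
We do not determine the whole Griffiths group: Theorems \ref{t1} and \ref{t2}
say nothing about cycles that are not contained in fibres.

The infinitesimal method we use is Green's \citep[\S5]{chm}.
\citet{voisin2006} observed that it makes all the integral classes in an open
cone algebraic, each on some fibre, and that these classes generate the
cohomology lattice. That argument produces generators. We obtain the relations
among them by applying the method to two classes at once.

\section{Proof of Theorem 1}

In this section, $f\colon X\to S$ is a smooth projective morphism with
connected fibres, $S$ is a smooth connected quasi-projective variety, and
$\overline{X}$ is a smooth projective compactification of $X$.

\subsection{Noether--Lefschetz loci}

\begin{para}\label{setup}
Let $\St$ be the universal cover of $S$ and $\pi$ its covering group. We
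identify the groups $H^2(X_s,\Z)$, $s\in\St$, by parallel transport. Fix a
$\pi$-stable subgroup $H$ of this group such that $H_{\Q}$ is a Hodge
substructure for every $s$, and assume that its Hodge number $h^{2,0}$ is
nonzero. We call $H$ a \emph{subvariation}. For Theorem \ref{t1} one takes the
whole group.

Let $H^{1,1}_s\subset H_{\R}$ be the space of \emph{real} classes of type
$(1,1)$ at $s$, and let $N_s$ be its inverse image in $H$. By the Lefschetz
$(1,1)$ theorem, $N_s\subset\NS(X_s)$. An element of $H_{\CC}$ defines a
holomorphic section of the bundle with fibres $H^{0,2}_s=H_{\CC}/F^1_s$. We
write $Z(\lambda_1,\dots,\lambda_j)\subset\St$ for the common zero set of the
sections defined by $\lambda_1,\dots,\lambda_j$. For real classes, it is the
set of $s$ at which they are all of type $(1,1)$. It does not change when the
$\lambda_i$ are multiplied by nonzero scalars.
\end{para}

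\begin{para}\label{derivative}
For $\lambda\in F^1_s$, the section defined by $\lambda$ vanishes at $s$, and
so it has a derivative
\[
\delta_s\lambda\colon T_s\St\longrightarrow H^{0,2}_s.
\]
By Griffiths transversality, $\delta_s$ is zero on $F^2_s$. Note that
$H^{1,1}_s$ is a real form of $F^1_s/F^2_s$.

Let $Z$ be a locally closed complex submanifold through $s$. We say that
$\lambda_1,\dots,\lambda_j\in H^{1,1}_s$ are \emph{transversal on $Z$ at $s$}
if
\[
(\delta_s\lambda_1,\dots,\delta_s\lambda_j)\colon
T_sZ\longrightarrow (H^{0,2}_s)^j
\]
is surjective. When $Z=\St$ we omit it. The condition is open in
$(s,\lambda_1,\dots,\lambda_j)$, and for fixed $s$ it is Zariski open in
$(H^{1,1}_s)^j$.
\end{para}

\begin{lemma}\label{ift}
Let $u=(\lambda_1,\dots,\lambda_j)$ be transversal on $Z$ at $s$. There are
arbitrarily small open neighbourhoods $U$ of $s$ in $Z$ such that
$Z(u')\cap U$ is nonempty and connected for all $u'\in H_{\R}^j$ sufficiently
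close to $u$.
\end{lemma}

\begin{proof}
Trivialize the bundle near $s$, and choose coordinates $(z',z'')$ on $Z$ such
that the derivative of the equations of $Z(u)$ with respect to $z'$ is
invertible at $s$. By the implicit function theorem with the parameter $u'$,
there are arbitrarily small polydiscs $U=U'\times U''$ such that, for $u'$
close to $u$, the set $Z(u')\cap U$ is the graph of a holomorphic map
$U''\to U'$.
\end{proof}

For $k\geq1$, let $\overline{X}_k$ be a smooth projective compactification of
the $k$th fibre power of $X$ over $S$, with $\overline{X}_1=\overline{X}$.

\begin{lemma}\label{constant}
Let $\lambda_1,\dots,\lambda_k\in H$. For
$s\in Z(\lambda_1,\dots,\lambda_k)$, choose divisors $D_i$ on $X_s$ with
classes $\lambda_i$. The class of $D_1\times\dots\times D_k$ in
$A(\overline{X}_k)$ depends only on the connected component of
$Z(\lambda_1,\dots,\lambda_k)$ containing $s$.
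\end{lemma}

\begin{proof}
Divisors on $X_s$ with the same integral class are algebraically equivalent,
and so the choice of the $D_i$ does not matter. Two points of a connected
analytic set can be joined by a chain of holomorphic discs (resolve the
singularities). It therefore suffices to show that the class is locally
constant along a disc $\Delta\to Z(\lambda_1,\dots,\lambda_k)$.

The class $\lambda_i\in H^2(X_\Delta,\Z)$ has image zero in
$H^2(X_\Delta,\OO)=H^0(\Delta,R^2f_*\OO)$. By the exponential sequence, it is
the Chern class of a line bundle on $X_\Delta$. As $f$ is projective, locally
on $\Delta$ this line bundle is defined by a difference of two effective
divisors flat over $\Delta$. The products of these divisors are flat families
of closed subschemes of $\overline{X}_k$. Each family stays in one connected
component of the Hilbert scheme, and so its members are algebraically
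equivalent.
\end{proof}

\begin{para}\label{groupV}
Let $V$ be the abelian group with generators $c(s,\lambda)$, for $s\in\St$ and
$\lambda\in N_s$, and the relations
\begin{enumerate}
\item $c(s,\lambda+\mu)=c(s,\lambda)+c(s,\mu)$;
\item $c(s,\lambda)=c(s',\lambda)$ if $s$ and $s'$ lie in the same connected
component of $Z(\lambda)$;
\item $c(\gamma s,\gamma\lambda)=c(s,\lambda)$ for $\gamma\in\pi$.
\end{enumerate}
Lemma \ref{constant} gives a homomorphism $V\to A(\overline{X})$, whose image
is generated by the divisors on the fibres with class in $H$. There is also a
homomorphism to the group of coinvariants,
\[
\cl\colon V\longrightarrow H_\pi,\qquad c(s,\lambda)\longmapsto[\lambda].
\]
\end{para}

\begin{lemma}\label{gysin}
Let $W$ be a $\pi$-stable subspace of $H^i(X_s^k,\Q)$. The Gysin map of
$X_s^k\to\overline{X}_k$ induces an injection
$W_\pi\to H^*(\overline{X}_k,\Q)$, independent of $s\in\St$.
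\end{lemma}

\begin{proof}
The Gysin map is dual to the restriction map
$H^*(\overline{X}_k,\Q)\to H^*(X_s^k,\Q)$. This is independent of $s$, and its
image is the space of $\pi$-invariants \citep[4.1.1]{deligne}. The statement
follows for $W=H^i(X_s^k,\Q)$, and hence for all $W$ because the action of
$\pi$ is semisimple (ibid., 4.2.6).
\end{proof}

\subsection{Families with a transversal pair}

In this subsection $h^{2,0}$ is arbitrary. Let $\Omega$ be the set of
$(s,\lambda)$ such that $\lambda\in H^{1,1}_s$ belongs to a transversal pair at
$s$. It is open in the real vector bundle with fibres $H^{1,1}_s$, and it is
stable under multiplication by nonzero scalars. Let $\St^\circ$ be its image in
$\St$. We assume that $\Omega$ is nonempty.

\begin{lemma}\label{connected}
The complement of $\St^\circ$ is a proper closed analytic subset of $\St$, and
$\Omega$ is connected.
\end{lemma}

\begin{proof}
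As $H^{1,1}_s$ is Zariski dense in $F^1_s/F^2_s$, a point $s$ lies outside
$\St^\circ$ if and only if $(\delta_s\lambda,\delta_s\mu)$ fails to be
surjective for all $\lambda,\mu\in F^1_s$. This says that certain minors, which
are polynomials in $(\lambda,\mu)$ with coefficients holomorphic in $s$, vanish
identically. This proves the first statement, and shows that $\St^\circ$ is
connected.

The map $\Omega\to\St^\circ$ is open, and so it remains to show that each fibre
$\Omega_s$ is connected. Let $\lambda,\lambda'\in\Omega_s$. The $\mu$ such that
$(\lambda,\mu)$ is transversal form a nonempty Zariski open subset of
$H^{1,1}_s$, and the same is true for $\lambda'$. Choose $\mu$ in both subsets.
Every basis of the plane spanned by a transversal pair is transversal. Hence
the segments from $\lambda$ to $\mu$ and from $\mu$ to $\lambda'$ lie in
$\Omega_s$.
\end{proof}

\begin{proposition}\label{linear}
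There is a unique homomorphism $L\colon H\to V$ such that
$c(s,\lambda)=L(\lambda)$ whenever $\lambda\in N_s$ and
$(s,\lambda)\in\Omega$. It factors through $H_\pi$, and $\cl\circ L$ is the
identity on $H_\pi$.
\end{proposition}

\begin{proof}
For an open cone $C\subset H_{\R}$, let $H(C)$ be its inverse image in $H$. If
$C$ is nonempty and $x_1,\dots,x_r\in H$, then there is a $\lambda\in H(C)$
with all $\lambda+x_i$ in $H(C)$: take a large multiple of any element of
$H(C)$. In particular, $H(C)$ generates $H$.

We say that a homomorphism $L\colon H\to V$ \emph{represents $c$ near}
$(s_0,\lambda_0)\in\Omega$ if there are an open neighbourhood $U$ of $s_0$ and
an open cone $C$ containing $\lambda_0$ such that $c(s,\lambda)=L(\lambda)$ for
all $s\in U$ and $\lambda\in N_s\cap H(C)$. By Lemma \ref{ift}, every element
of a smaller open cone is of type $(1,1)$ at some point of $U$. Hence there is
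at most one such $L$.

We show that there is one. Lemma \ref{ift} provides a neighbourhood $U$ of
$s_0$ and an open convex cone $C$ containing $\lambda_0$ such that
$Z(\lambda)\cap U$ is nonempty and connected for all $\lambda\in C$. For
$\lambda\in H(C)$, we may therefore define
\[
c(\lambda)=c(s,\lambda),\qquad s\in Z(\lambda)\cap U.
\]
Choose $\mu_0$ such that $(\lambda_0,\mu_0)$ is transversal at $s_0$. After
replacing $\mu_0$ with $\lambda_0+\varepsilon\mu_0$ for a small
$\varepsilon>0$, we may suppose that $\mu_0\in C$. Lemma \ref{ift}, applied to
the pair, gives open cones $C_1\ni\lambda_0$ and $C_2\ni\mu_0$ contained in $C$
such that $Z(\lambda,\mu)$ meets $U$ for all $\lambda\in C_1$ and $\mu\in C_2$.
On evaluating at a point of $Z(\lambda,\mu)\cap U$, we find that
\begin{equation}\label{cauchy}
c(\lambda+\mu)=c(\lambda)+c(\mu),\qquad \lambda\in H(C_1),\quad\mu\in H(C_2).
\end{equation}

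We now argue as one usually does for Cauchy's equation on a restricted domain.
Let $x\in H$. Choose $\lambda$ and $\mu$ with $\lambda,\lambda+x\in H(C_1)$ and
$\mu,\mu+x\in H(C_2)$. Applying (\ref{cauchy}) to both sides of
$(\lambda+x)+\mu=\lambda+(\mu+x)$ gives
\[
c(\lambda+x)-c(\lambda)=c(\mu+x)-c(\mu).
\]
The left side is therefore independent of $\lambda$, and we call it $L(x)$. On
choosing $\lambda$ with $\lambda$, $\lambda+x$, $\lambda+x+y$ in $H(C_1)$, we
see that $L(x+y)=L(x)+L(y)$. For $x\in H(C_1)$ we can take $\lambda=x$, and
then $L(x)=c(2x)-c(x)=c(x)$. Thus $L$ represents $c$ near $(s_0,\lambda_0)$.

A homomorphism representing $c$ near a point of $\Omega$ also represents it
near all neighbouring points. As $\Omega$ is connected, a single $L$ represents
$c$ near every point. This proves existence and uniqueness. Uniqueness and
\ref{groupV}(c) show that $L$ is $\pi$-invariant. Finally,
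$\cl(L(\lambda))=[\lambda]$ for $\lambda\in H(C_1)$, and hence for all
$\lambda\in H$.
\end{proof}

\begin{corollary}\label{general}
Let $\lambda\in N_s$, and let $Z$ be an irreducible component of $Z(\lambda)$
through $s$. Suppose that $Z$ has a smooth point $s_1\in\St^\circ$ at which some
class is transversal on $Z$. Then $c(s,\lambda)=L(\lambda)$.
\end{corollary}

\begin{proof}
A general $\mu_1\in H^{1,1}_{s_1}$ is transversal on $Z$ and lies in
$\Omega_{s_1}$. By Lemma \ref{ift}, there are $s'\in Z$ close to $s_1$ and
$\mu\in H_{\Q}$ close to $\mu_1$ with $(s',\mu)\in\Omega$. After replacing
$\mu$ with a large multiple, we may suppose that $\mu\in N_{s'}$ and
$(s',\lambda+\mu)\in\Omega$. Then
\[
c(s,\lambda)=c(s',\lambda)=c(s',\lambda+\mu)-c(s',\mu)=L(\lambda).\qedhere
\]
\end{proof}

\subsection{Families with $h^{2,0}=1$}

\begin{para}\label{period}
Assume now that $H$ has $h^{2,0}=1$, and let $P$ be the map sending $s\in\St$
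to the hyperplane $F^1_s\subset H_{\CC}$. A polarization identifies $P$ with
the period map, because $F^1_s$ is the orthogonal complement of $H^{2,0}_s$.

The map $\delta_s\colon F^1_s\to\Hom(T_s\St,H^{0,2}_s)$ is the transpose of
$dP_s$. By \ref{derivative}, the complex span of $\delta_s(H^{1,1}_s)$
therefore has dimension equal to the rank of $dP_s$. Classes
$\lambda_1,\dots,\lambda_j$ are transversal if and only if the
$\delta_s\lambda_i$ are linearly independent over $\CC$. It follows that
$\St^\circ$ is the set where $dP$ has rank at least $2$, and that there is a
class transversal on $Z$ at $s$ if and only if $dP_s$ is nonzero on $T_sZ$.

The complement of $\St^\circ$ is the inverse image of a Zariski closed subset
of $S$. Indeed, $\delta$ is induced by the Gauss--Manin connection, and $H$
defines an algebraic subbundle of the de Rham bundle because this connection is
regular.
\end{para}

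\begin{theorem}\label{main}
Assume that $H$ has $h^{2,0}=1$ and that $P$ has generic rank at least $2$.
Then $V$ is finitely generated. If the period map is nonconstant on every prime
divisor of $S$, then $\cl\colon V\to H_\pi$ is an isomorphism.
\end{theorem}

\begin{proof}
Let $\lambda\in N_s$, and let $Z$ be an irreducible component of $Z(\lambda)$
through $s$. It is either a hypersurface or the whole of $\St$. There are three
cases.

Suppose first that $Z$ meets $\St^\circ$. At a smooth point of $Z$ in
$\St^\circ$, the map $dP$ has rank at least $2$, and so it is nonzero on the
tangent space to $Z$. Corollary \ref{general} shows that
$c(s,\lambda)=L(\lambda)$.

Suppose next that $Z$ is contained in $\St\smallsetminus\St^\circ$, so that it
is an irreducible component of this set, and that $P$ is nonconstant on $Z$.
Choose a smooth point of $Z$ that lies on no other component and at which
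$d(P|_Z)\neq0$. By Lemma \ref{ift}, there are a nearby point $s'\in Z$ and a
class $\mu\in N_{s'}$ transversal on $Z$ at $s'$. As $\delta_{s'}\lambda$ is
zero on $T_{s'}Z$, the class $\lambda+\mu$ is also transversal on $Z$. Near
$s'$, the sets $Z(\mu)$ and $Z(\lambda+\mu)$ are therefore smooth hypersurfaces
different from $Z$, and so they meet $\St^\circ$. By the first case,
\[
c(s,\lambda)=c(s',\lambda+\mu)-c(s',\mu)=L(\lambda).
\]

Suppose finally that $Z$ is contained in $\St\smallsetminus\St^\circ$ and that
$P$ is constant on $Z$. Then the group $N_t$ and the homomorphism
$c(t,-)\colon N_t\to V$ are independent of $t\in Z$. By \ref{period}, such $Z$
lie over finitely many prime divisors of $S$, and so they form finitely many
orbits under $\pi$. Hence the elements $c(s,\lambda)$ arising in this case lie
in a finitely generated subgroup of $V$.

Thus $V$ is finitely generated. Under the additional hypothesis the third case
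does not occur, and so $L\colon H_\pi\to V$ is surjective. As $\cl\circ L$ is
the identity, both maps are isomorphisms.
\end{proof}

To obtain Theorem \ref{t1}, apply Theorem \ref{main} to the family over $S_0$,
with $H=H^2(X_s,\Z)$. The subgroup of $A(X)$ in question is a quotient of $V$,
which gives (a). In the situation of (b), $V\simeq H_\pi$, and Lemma
\ref{gysin} shows that the kernel of $V\to H^*(X,\Q)$ is the torsion subgroup
of $H_\pi$, which is finite.

\section{Proof of Theorem 2}

In this section, $f\colon X\to S$ is a flat morphism from a smooth projective
fourfold to a smooth projective surface, and its general fibre is connected
with $p_g=1$.

\begin{lemma}\label{kollar}
For all but finitely many $z\in S$, the space $H^2(X_z,\OO)$ has dimension $1$.
\end{lemma}

\begin{proof}
The fibres have dimension $2$, and so $R^2f_*\OO$ commutes with base change. By
semicontinuity, the set of $z$ at which the dimension exceeds $1$ is closed. It
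suffices to show that this set does not meet a general very ample curve
$C\subset S$. The threefold $X_C$ is smooth by Bertini's theorem. The sheaves
$R^if_*\omega_{X_C}$ are torsion-free \citep[Theorem 2.1]{kollar}, hence locally
free on $C$. By relative duality, the sheaves $R^if_*\OO_{X_C}$ are also
locally free.
\end{proof}

\begin{proposition}\label{singular}
Let $A'$ be the quotient of $A(X)_{\Q}$ by the span of the curves in the smooth
fibres of $f$. The curves in the singular fibres span a finite-dimensional
subspace of $A'$.
\end{proposition}

\begin{proof}
Let $\nu\colon Y_z\to X_z$ be a resolution of the reduced fibre over $z$, so
that $Y_z$ is a disjoint union of smooth projective surfaces. Every curve in
$X_z$ has a multiple that is the image of a divisor on $Y_z$. Hence the curves
in any one fibre span a finite-dimensional space, and we may discard finitely
many points of $S$.

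It remains to treat a one-dimensional irreducible component $D$ of the
discriminant. After discarding finitely many points, we may suppose that
\begin{enumerate}
\item $D$ is smooth and meets no other component of the discriminant;
\item $R^2f_*\OO$ is invertible (Lemma \ref{kollar}), and $R^2f_*\Q$ is a local
system on $D$;
\item over a connected finite \'etale cover $D'$ of $D$, the resolutions $Y_z$
form a smooth projective family, each connected component of which has
connected fibres.
\end{enumerate}
Call a class in $H^2(Y_z,\Q)$ \emph{persistent} if it remains of type $(1,1)$
under parallel transport along $D'$. By Lemma \ref{constant}, the images in $X$
of the persistent classes, for all $z$, span a finite-dimensional subspace
$A''$ of $A'$. We show that $A''$ contains the image of every divisor class on
every $Y_z$.

The map $\nu$ is an isomorphism over the complement of a closed subset $\Sigma$
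of the reduced fibre, where $\Sigma$ and $\Sigma'=\nu^{-1}(\Sigma)$ have
dimension at most $1$. The sequence
\[
H^2(X_z,\Q)\to H^2(Y_z,\Q)\oplus H^2(\Sigma,\Q)\to H^2(\Sigma',\Q)
\]
is exact, and its last term is of type $(1,1)$. Hence the image of $\nu^*$ is a
Hodge substructure whose complexification contains
$H^{2,0}(Y_z)\oplus H^{0,2}(Y_z)$. This has two consequences.

First, $H^2(X_z,\OO)\to H^2(Y_z,\OO)$ is surjective. If its target is zero,
then all classes are persistent and there is nothing to prove. We may therefore
suppose that it is bijective. Then one component $Y_{z,0}$ of $Y_z$ has
$p_g=1$, and all classes on the other components $Y_{z,i}$ are persistent.

Secondly, the images of $\nu^*$ form a subvariation over $D'$, and its
orthogonal complement for a polarization consists of persistent classes. It
therefore suffices to treat a divisor class of the form $\nu^*\lambda$ with
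$\lambda\in H^2(X_z,\Z)$. Such a $\lambda$ has image zero in $H^2(X_z,\OO)$.

Extend $\lambda$ to $f^{-1}(U)$, where $U$ is a small neighbourhood of $z$ in
$S$. It defines a section of the invertible sheaf $R^2f_*\OO$ on $U$ that
vanishes at $z$. If the section vanishes along $D$ near $z$, then
$\nu^*\lambda$ is persistent. Otherwise, a branch of its zero set is
parametrized by a disc $\Delta\to U$ that sends $0$ to $z$ and meets the
discriminant nowhere else. As in the proof of Lemma \ref{constant}, $\lambda$
is the Chern class of a line bundle $M$ on $X_\Delta$, and, after $\Delta$ has
been shrunk, $M$ is defined by a difference of effective Cartier divisors flat
over $\Delta$. Hence the cycle
\[
c_1(M)\cap[X_z]=\sum\nolimits_i m_i\,\nu_*\bigl(\nu^*\lambda|_{Y_{z,i}}\bigr)
\]
is algebraically equivalent to a cycle in a smooth fibre. Here the $m_i>0$ are
the multiplicities of the components of $X_z$. The sum is zero in $A'$, and the
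terms with $i\neq0$ lie in $A''$. Therefore the term with $i=0$ lies in $A''$,
and so does $\nu_*\nu^*\lambda$.
\end{proof}

We now prove Theorem \ref{t2}. If the variation is $2$, then the curves in the
smooth fibres span a finite-dimensional space by Theorem \ref{t1}. If it is
$0$, then the group $N_s$ is independent of $s$, and Lemma \ref{constant} gives
the same conclusion. Proposition \ref{singular} takes care of the other fibres.

A Lagrangian fibration $X\to\PP^2$ of a projective hyper-K\"ahler fourfold is
equidimensional \citep{matsushita}, hence flat, and its smooth fibres are
abelian surfaces. Their period map in weight $1$ is either constant or
generically immersive \citep{bakker}. As $H^{2,0}=\bigwedge^2H^{1,0}$, the
period map in weight $2$ has the same rank, and so the variation is $0$ or $2$.

\section{Proof of Theorem 3}

Let $\varphi=(\varphi_1,\dots,\varphi_n)$ be a morphism from a smooth connected
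projective curve $E$ to a product $Y=Y_1\times\dots\times Y_n$ of smooth
connected projective varieties. Let $\iota_i\colon Y_i\to Y$ be the inclusion
defined by a choice of points in the other factors. We say that $\varphi$
\emph{splits} if
\[
\varphi_*[E]=\sum\nolimits_i\iota_{i*}\varphi_{i*}[E]\quad\text{in }A(Y)_{\Q}.
\]
This does not depend on the choice of the points, and it is preserved by
composition with a product of morphisms $Y_i\to Y_i'$.

\begin{proposition}\label{two}
For $i=1,2$, let $\mathcal{E}_i\to B_i$ be a nonisotrivial smooth projective
family of curves of genus $1$ over a smooth connected curve, let $E_i$ be one
of its fibres, and let $\mathcal{E}_i\to Y_i$ be a morphism to a smooth
projective variety. Every morphism $E\to Y_1\times Y_2$ that factors through
$E_1\times E_2$ splits.
\end{proposition}

\begin{proof}
The family $\mathcal{E}_1\times\mathcal{E}_2\to B_1\times B_2$ has $h^{2,0}=1$.
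Its period map has discrete fibres, because the line
$H^{1,0}\otimes H^{1,0}$ determines both factors. Therefore $V\simeq H_\pi$ by
Theorem \ref{main}. The class of the image of $E$ in $H^2(E_1\times E_2,\Q)$ is
\[
a[E_1\times\mathrm{pt}]+b[\mathrm{pt}\times E_2]+\lambda,\qquad
\lambda\in H^1(E_1,\Q)\otimes H^1(E_2,\Q),
\]
where $a$ and $b$ are the degrees of the two projections. The monodromy of a
nonisotrivial family has no nonzero coinvariants on $H^1(E_i,\Q)$. Hence
$\lambda$ has image zero in $H_\pi\otimes\Q\simeq V\otimes\Q$. Now choose a
compactification of $\mathcal{E}_1\times\mathcal{E}_2$ that maps to
$Y_1\times Y_2$, and push forward.
\end{proof}

The next lemma is standard (see \citealt[Chapter 13]{huybrechts}). We recall
the argument.

\begin{lemma}\label{deform}
Let $E\to Y$ be the normalization of a curve of geometric genus $1$ on a
projective K3 surface. Then $E$ is a fibre of a smooth projective family
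$\mathcal{E}\to B$ over a smooth connected curve, and the map extends to a
dominant morphism $\mathcal{E}\to Y$.
\end{lemma}

\begin{proof}
The expected dimension of the space of stable maps of genus $1$ to a K3 surface
is $0$. The space of stable maps to the fibres of the $20$-dimensional
Kuranishi family of $Y$ therefore has dimension at least $20$ at the given map.
It lies over the hypersurface where the class of the curve remains of type
$(1,1)$, and so the space of stable maps to $Y$ has dimension at least $1$ at
this point. Choose a nonconstant family through the point over a smooth
connected curve $B$, and shrink $B$ so that the fibres are smooth. If
$\mathcal{E}\to Y$ were not dominant, then every member would be the
normalization of the same curve, and the family would be constant.
\end{proof}

\begin{theorem}\label{splits}
Let $Y_1,\dots,Y_n$ be as in Theorem \ref{t3}. Every morphism $\varphi$ from a
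smooth connected projective curve $E$ of genus at most $1$ to
$Y_1\times\dots\times Y_n$ splits.
\end{theorem}

\begin{proof}
The diagonal $\PP^1\to(\PP^1)^n$ splits, and so we may suppose that $E$ has
genus $1$.

Let $n=2$. We may suppose that neither $\varphi_i$ is constant. Then $\varphi$
factors through $E_1\times E_2$, where $E_i$ is the normalization of
$\varphi_i(E)$. If one of the $E_i$ is rational, then $\NS(E_1\times E_2)$ is
generated by the two fibre classes, and $\varphi$ splits. Otherwise, Lemma
\ref{deform} gives dominant morphisms $\mathcal{E}_i\to Y_i$. An isotrivial
family becomes a product after a finite base change, and so the hypothesis on
$Y_i$ shows that $\mathcal{E}_i$ is not isotrivial. Now Proposition \ref{two}
applies.

For general $n$, choose an origin on $E$. Regard $v\in\Z^n$ as a homomorphism
$E\to E^n$, and let $q(v)=v_*[E]\in A(E^n)_{\Q}$. The Fourier transform is an
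isomorphism that carries $q(v)$ to the pull-back of a fixed divisor class by
the dual of $v$ \citep{beauville}. Hence $q$ is a quadratic function of $v$.
In terms of the standard basis,
\[
q(e_1+\dots+e_n)=\sum\nolimits_{i<j}q(e_i+e_j)-(n-2)\sum\nolimits_i q(e_i).
\]
Push this forward by $\varphi_1\times\dots\times\varphi_n$. By the case $n=2$,
the classes $q(e_i+e_j)$ and $q(e_i)+q(e_j)$ have the same image, and so
$\varphi$ splits.
\end{proof}

It follows that a $\Q$-linear combination $z$ of curves of genus at most $1$ is
algebraically equivalent to $\sum_i\iota_{i*}z_i$, where $z_i$ is its image in
$Y_i$. If $z$ is homologically trivial, then each $z_i$ is a homologically
trivial divisor, and so it is zero in $A(Y_i)_{\Q}$. This proves Theorem
\ref{t3}.

\begin{remark}
A very general polarized K3 surface $Y$ satisfies the hypothesis of Theorem
\ref{t3}. Its transcendental Hodge structure $T$ has dimension $21$ and Hodge
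group $\SO(T)$. For an elliptic curve $E$, the Hodge group of
$T\oplus H^1(E)$ is the product of the two Hodge groups, and so
$T\otimes H^1(E)$ is irreducible. A dominant rational map
$E\times B\dashrightarrow Y$ would embed $T$ in $H^1(E)\otimes H^1(B)$, and
hence embed $T\otimes H^1(E)$ in $H^1(B)(-1)$. This is impossible, because only
the first has a component of type $(3,0)$.
\end{remark}

\begin{remark}
Let $\mathcal{E}\to B$ be an elliptic modular surface. The complex
multiplication cycles of \citet{schoen} lie in the fibres of
$\mathcal{E}\times_B\mathcal{E}$, and they span a subgroup of infinite rank in
the Griffiths group of a desingularization. Proposition \ref{two} shows that
each of them is zero in $A(\mathcal{E}\times\mathcal{E})_{\Q}$.
\end{remark}

\section{A variant for fibre powers}

We return to the notation of Section 1. Fix integers $j,k\geq1$. A
\emph{product of width at most $j$} is a cycle $D_1\times\dots\times D_k$ on a
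fibre $X_s^k$, where the $D_i$ are divisors whose classes lie in $H$ and span a
subspace of $H_{\Q}$ of dimension at most $j$.

\begin{theorem}\label{powers}
Assume that $H$ has $h^{2,0}=1$ and that $dP$ has rank at least $j+1$ at every
point. Then homological and algebraic equivalence on $\overline{X}_k$ coincide
for $\Q$-linear combinations of products of width at most $j$. In particular,
these products span a finite-dimensional subspace of $A(\overline{X}_k)_{\Q}$.
\end{theorem}

The proof follows that of Proposition \ref{linear}, with polynomials in place of
homomorphisms.

\begin{para}
Let $F=\Q^j$, and identify a tuple $u=(u_1,\dots,u_j)\in H_{\Q}^j$ with a
linear map $F\to H_{\Q}$. For $s\in Z(u)$ and $x\in F^{\otimes k}$, the tensor
$u^{\otimes k}(x)$ lies in $\NS(X_s)_{\Q}^{\otimes k}$, and so it defines an
element of $A(\overline{X}_k)_{\Q}$. Thus we get
\[
c(s,u)\in R=\Hom\bigl(F^{\otimes k},A(\overline{X}_k)_{\Q}\bigr).
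\]
For fixed $s$, this is a homogeneous polynomial function of degree $k$ of
$u\in(N_s\otimes\Q)^j$. For fixed $u$, it is constant on the connected
components of $Z(u)$, by Lemma \ref{constant}.
\end{para}

\begin{lemma}\label{poly1}
There is a polynomial map $Q\colon H_{\Q}^j\to R$ such that $c(s,u)=Q(u)$
whenever $u$ is transversal at $s$.
\end{lemma}

\begin{proof}
Let $\Omega_j$ be the set of $(s,u)$ with $u\in(H^{1,1}_s)^j$ transversal at
$s$, and let $(s_0,u_0)\in\Omega_j$. By Lemma \ref{ift}, there are
neighbourhoods $U$ of $s_0$ and $B$ of $u_0$ such that $Z(u)\cap U$ is nonempty
and connected for $u\in B$. For rational $u\in B$, put $c(u)=c(s,u)$ with
$s\in Z(u)\cap U$.

As $dP$ has rank at least $j+1$, there is a $\mu_0$ such that $(u_0,\mu_0)$ is
transversal at $s_0$. After shrinking $B$, we find a neighbourhood $B'$ of
$\mu_0$ in $H_{\R}$ such that $Z(u,\mu)$ meets $U$ for all $u\in B$ and
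$\mu\in B'$. Choose a basis $e_1,\dots,e_n$ of $H_{\Q}$ contained in $B'$. Use
it to give coordinates $u_{ia}$ on $H_{\R}^j$, so that
$u_i=\sum_a u_{ia}e_a$, and shrink $B$ to a product of open intervals.

Let $u\in B$ be rational, and choose $s\in Z(u,e_a)\cap U$. Every tuple
obtained from $u$ by changing the coordinate $u_{ia}$ is of type $(1,1)$ at
this same point $s$. Hence $c(u)$ is a polynomial of degree at most $k$ in each
coordinate separately. By Lagrange interpolation, it agrees on the rational
points of $B$ with a polynomial map $Q$.

This polynomial is determined by its values on any nonempty open set, and so it
is a locally constant function of $(s_0,u_0)\in\Omega_j$. It remains to show
that $\Omega_j$ is connected. Suppose that $u_1,\dots,u_i$ are transversal at
$s$, where $0\leq i<j$. By \ref{period}, the image of $H^{1,1}_s$ spans a
complex space of dimension at least $j+1-i\geq2$ modulo
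$\delta_su_1,\dots,\delta_su_i$. The classes that fail to extend the tuple
therefore form a real subspace of codimension at least $2$, whose complement is
connected. Thus each map in $\Omega_j\to\dots\to\Omega_1\to\St$ is open and
surjective with connected fibres.
\end{proof}

\begin{lemma}\label{poly2}
The equality $c(s,u)=Q(u)$ holds for all $u\in H_{\Q}^j$ and $s\in Z(u)$.
\end{lemma}

\begin{proof}
Let $r(s,u)$ be the dimension of the complex span of the $\delta_su_i$. We use
descending induction on $r(s,u)$, the case $r(s,u)=j$ being Lemma \ref{poly1}.

Let $Z$ be an irreducible component of $Z(u)$ through $s$. It has codimension
at most $j$, and so $dP$ is nonzero on its tangent space at every smooth point.
By \ref{period} and Lemma \ref{ift}, there are a smooth point $s'$ of $Z$, as
close to $s$ as we like, and a rational class $\mu$ transversal on $Z$ at $s'$.
We have $c(s',u)=c(s,u)$, and by semicontinuity we may suppose that
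$r(s',u)\geq r(s,u)$. If $r(s',u)=j$, we are done.

Otherwise, choose $i$ such that $\delta_{s'}u_i$ lies in the span of the
others, and let $u(a)$ be obtained from $u$ by replacing $u_i$ with $u_i+a\mu$.
All the $\delta_{s'}u_l$ vanish on $T_{s'}Z$, and $\delta_{s'}\mu$ does not.
Hence $r(s',u(a))=r(s',u)+1$ for $a\neq0$. By induction,
$c(s',u(a))=Q(u(a))$ for all nonzero $a\in\Q$. Both sides are polynomials in
$a$, and so they agree at $a=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{powers}]
By Lemma \ref{ift}, the rational $u$ with $Z(u)$ nonempty are Zariski dense in
$H_{\Q}^j$. Lemma \ref{poly2} therefore implies that
\[
Q(ug)(x)=Q(u)(g^{\otimes k}x),\qquad g\in\GL(F),\quad x\in F^{\otimes k},
\]
for all $u$. In particular, $Q$ is homogeneous of degree $k$. On polarizing it,
we get a $\GL(F)$-invariant linear map
\[
M\colon H_{\Q}^{\otimes k}\otimes(F^\vee)^{\otimes k}\otimes F^{\otimes k}
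\longrightarrow A(\overline{X}_k)_{\Q}
\]
with $Q(u)(x)=M(u^{\otimes k}\otimes x)$. By the first fundamental theorem of
invariant theory, the invariant linear forms on
$(F^\vee)^{\otimes k}\otimes F^{\otimes k}$ are spanned by the contractions
$\xi\otimes x\mapsto\langle\xi,\sigma x\rangle$, where $\sigma$ permutes the
factors. As $u^{\otimes k}$ commutes with each $\sigma$, there is a linear map
$L\colon H_{\Q}^{\otimes k}\to A(\overline{X}_k)_{\Q}$ such that
\[
Q(u)(x)=L\bigl(u^{\otimes k}(x)\bigr).
\]

Let $W\subset H_{\Q}^{\otimes k}$ be the span of all the tensors
$u^{\otimes k}(x)$. It is stable under $\pi$. For $\gamma\in\pi$ we have
$c(\gamma s,\gamma u)=c(s,u)$, and so $Q(\gamma u)=Q(u)$. Hence $L|_W$ factors
through $W_\pi$. A linear combination of products of width at most $j$
determines a tensor $t\in W$, and its class modulo algebraic equivalence is
$L(t)$. If the combination is homologically trivial, then $t$ has image zero in
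$W_\pi$ by Lemma \ref{gysin}, and so $L(t)=0$.
\end{proof}

\begin{remark}
When $dP$ has rank at least $k+1$ everywhere, the theorem covers all products
of $k$ divisors with classes in $H$. When it has rank at least $2$ everywhere,
the theorem covers the cycles $D\times\dots\times D$ for every $k$. This
applies to the universal abelian surfaces over Hilbert modular surfaces and
Siegel threefolds, at any neat level. Over a modular curve, the same
construction followed by a projector gives the Heegner cycles of weight $2k+2$,
and these span a subgroup of infinite rank in the Griffiths group
\citep{lilienfeldt}.
\end{remark}

\begin{remark}
Algebraically trivial cycles are smash-nilpotent
\citep{voevodsky,voisin1996}. Hence the homologically trivial cycles in
Theorems \ref{t1}(b), \ref{t3}, and \ref{powers} are smash-nilpotent, as
Voevodsky's nilpotence conjecture predicts.
\end{remark}

\end{document}
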